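\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{A Majorant Proof of Projective Rigidity\\
for $U(k)$-Radial Ricci-Flat K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that a fibrewise radial Ricci-flat K\"ahler metric on
$L^{\oplus k}$, where $L^{\otimes k}\simeq K_X$, is projectively induced
only if it is locally the product of a Ricci-flat base with $\C^k$.
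We give a short, self-contained proof of the full theorem.  The geometry
is reduced to one diagonal Hessian along a disc in a fibre.  A comparison
of Taylor coefficients then shows that the exponential of the radial
potential is entire, and Liouville's theorem makes that potential linear.
No branch-point analysis, Vivanti--Pringsheim theorem or block
decomposition is needed.  The same proof applies to every real-analytic
Hermitian holomorphic vector bundle.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{K\"ahler immersion} is a holomorphic isometric immersion.  We
consider the targets $\CP^N$, $N\leq\infty$, where $\CP^\infty$ is the
space of lines in $\ell^2$, with the form
\begin{equation*}
 \omega_{\mathrm{FS}}=i\partial\bar\partial\log\|Z\|^2
\end{equation*}
in homogeneous coordinates.  We call a metric \emph{projectively induced
near $x$} when a neighbourhood of $x$ has a K\"ahler immersion into one of
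these spaces, and \emph{locally projectively induced} when this holds at
every $x$.  According to a conjecture of Loi, Salis and Zuddas
\cite{LSZ}, a Ricci-flat metric induced by such an immersion must be flat.

Many explicit Ricci-flat metrics, such as the resolved conifold
\cite{CO}, live on vector bundles and are radial in the fibres.  For a
large class of these, Huang \cite{Huang} reduced the conjecture to the
base of the bundle.  This note gives a simpler proof of that theorem.

\subsection{Main Result and Applications}

Fix a real-analytic K\"ahler manifold $(X,\omega)$ of complex dimension
$r$, with Ricci form $\rho$, an integer $k\geq1$, and a holomorphic line
bundle $L$ with $L^{\otimes k}\simeq K_X$.  The metric $\omega$ induces
Hermitian metrics on $K_X$, on $L$ and on $E=L^{\oplus k}$.  A local
holomorphic frame of $L$ with squared norm $\ell$ gives fibre coordinates
$\xi\in\C^k$ on $E$.  With $\phi$ a local potential of $\omega$, a
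\emph{normalized radial metric} is given near the zero section by
\begin{equation}\label{eq:ansatz}
 \widetilde\omega=i\partial\bar\partial\Phi,\qquad
 \Phi=\phi+h(s),\qquad s=\ell|\xi|^2,
\end{equation}
where $h(s)=s+O(s^2)$ is a real-analytic germ in one variable.  As in
\cite{Huang}, the metric is real analytic on its whole domain; for
Ricci-flat metrics this is automatic \cite{DK}.

\begin{theorem}[{Huang's Rigidity Theorem \cite[Theorem~1.1]{Huang}}]
\label{thm:main}
Let $\widetilde\omega$ be a Ricci-flat normalized radial metric on a
connected neighbourhood $W$ of the zero section of $E$, and let $c>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The eigenvalues of $\omega^{-1}\rho$ are constant on $X$.
\item If a nonempty open subset of $(W,c\widetilde\omega)$ has a K\"ahler
immersion into $\CP^N$, $N\leq\infty$, then $\rho=0$ and
\begin{equation}\label{eq:product}
 \widetilde\omega=\omega+i\partial\bar\partial|\xi|^2
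\end{equation}
in a local unitary parallel frame of $L$.
\item Suppose that $\rho=0$.  Then $c\widetilde\omega$ is locally
projectively induced if and only if $c\omega$ is.  In that case Calabi's
matrix of $c\widetilde\omega$ has infinite rank at every point, and only
$N=\infty$ can occur.
\end{enumerate}
\end{theorem}

Calabi's matrix is defined in Section~\ref{sec:tools}.  The theorem
excludes all positive multiples of the resolved conifold and of the other
complete metrics listed in \cite[Corollary~4.2]{Huang}.  Our proof also
works with any real-analytic Hermitian holomorphic bundle in place of
$L^{\oplus k}$ (Proposition~\ref{prop:bundle}).  It therefore covers
Calabi's hyperk\"ahler metrics on $T^*\CP^n$, which are treated
separately in \cite[Proposition~5.2]{Huang}.

\subsection{Mechanism and Prior Work}

Put $q=sh'(s)$ and $F=\ee^{ch}=\sum_nf_ns^n$, and let
$k\mu_1,\ldots,k\mu_r$ be the Ricci eigenvalues at a point of $X$.
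Ricci-flatness gives an equation $Q(q)=s^k$ with $Q$ a polynomial, and an
immersion gives $f_n\geq0$ and $(c+n\mu_a)f_n\geq0$.  These conditions
force $F$ to be entire.  If some $\mu_a$ is negative, $F$ is a polynomial.
Otherwise, clearing denominators in $Q(q)=s^k$ gives an identity between
series with nonnegative coefficients, and keeping only its first term
leads to a \emph{linear} differential inequality for a power of $F$.
Once $F$ is entire, $q$ is meromorphic with at most linear growth, so
$q=s$.

The equation and the two inequalities are those of \cite{Huang}, which
contains the only earlier proof of Theorem~\ref{thm:main} known to us.
There the inequalities come from a decomposition of Calabi's matrix into
blocks and a curvature estimate for each block
\cite[Proposition~3.3]{Huang}; such blocks were used for line bundles in
\cite{LZZ}.  Here both quantities appear directly as squared norms of
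Taylor coefficients of the immersion.  Huang next shows that $F$ is not a
polynomial, inverts the profile along the negative axis up to a branch
point where $h''$ blows up, continues it along the positive axis, and
applies an obstruction derived from the Vivanti--Pringsheim theorem
\cite[Lemmas~2.2 and~3.5]{Huang}.  Lemma~\ref{lem:scalar} below replaces
all four steps.

Several ingredients are borrowed.  Lemma~\ref{lem:calabi} is due to
Calabi \cite{Cal53}, and the profile equation is a standard computation
for his ansatz \cite{Cal79,HS}.  The passage from an entire $F$ to an
affine $q$ by way of a polynomial equation was used by Arezzo, Loi,
Placini and Zedda for scalar-flat radial metrics on domains of $\C^2$
\cite[proof of Theorem~1.1(2)]{ALPZ}.  They show that $F$ is entire by
means of the extension theorems of Calabi and Hartogs and a study of the
maximal solution of an ODE.  What we add is the coefficient estimate
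\eqref{eq:drop}--\eqref{eq:linear}, an application of Cauchy's method of
majorants, and the reduction of the geometry to a single disc.

\subsection{Scope and Organization}

We prove every assertion of Theorem~\ref{thm:main}, together with the
facts from \cite{Cal53} that it requires.  We do not reprove the other
results of \cite{Huang}, such as the exclusion of Taub--NUT.
Section~\ref{sec:tools} contains Calabi's lemma and the one-variable
argument, and Section~\ref{sec:rigidity} proves the theorem.
Section~\ref{sec:bundles} treats general bundles, and
Section~\ref{sec:directions} notes the limits of the method.

\section{Calabi's Criterion and a One-Variable Majorant}
\label{sec:tools}

\subsection{Calabi's Criterion}

We use the criterion in a form that holds for an arbitrary potential.

\begin{lemma}[Squared Norms and Propagation]
\label{lem:calabi}
Let $(M,\Omega)$ be a connected real-analytic K\"ahler manifold, and let
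$\Psi$ be a potential of $\Omega$ near a point $x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A neighbourhood of $x$ has a K\"ahler immersion into $\CP^N$ if and
only if $\ee^\Psi=\|Z\|^2$ near $x$ for a holomorphic map $Z$ into
$\C^{N+1}$, or into $\ell^2$ when $N=\infty$.
\item If $\Omega$ is projectively induced near one point, it is so near
every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Z$ is a local holomorphic lift of a K\"ahler immersion, then
$\Psi-\log\|Z\|^2$ is pluriharmonic.  Write it locally as $g+\bar g$ with
$g$ holomorphic, and replace $Z$ by $\ee^gZ$.  Conversely, if
$\ee^\Psi=\|Z\|^2$, then $[Z]$ pulls $\omega_{\mathrm{FS}}$ back to
$\Omega>0$ and so is a K\"ahler immersion.

(b) The set $S$ of such points is open; let $x\in\overline S$.  In
coordinates at $x$, real analyticity gives $C,\delta>0$ such that
$|\partial^\alpha\bar\partial^\alpha\ee^\Psi|
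\leq(C\alpha!\,\delta^{-|\alpha|})^2$ for all multi-indices $\alpha$ on
the polydisc of radius $2\delta$ about $x$.  Choose $y\in S$ in the
polydisc of radius $\delta$, and write $\ee^\Psi=\|Z\|^2$ near $y$.
Differentiation gives
\begin{equation}\label{eq:gram}
 \partial^\alpha\bar\partial^\beta\ee^\Psi
 =\langle\partial^\alpha Z,\partial^\beta Z\rangle,
\end{equation}
so $\|\partial^\alpha Z(y)\|/\alpha!\leq C\delta^{-|\alpha|}$.  The Taylor
series of $Z$ thus converges on the polydisc of radius $\delta$ about $y$,
which contains $x$.  The identity $\ee^\Psi=\|Z\|^2$ persists there by
analyticity.  Hence $x\in S$, and $S$ is closed.
\end{proof}

The \emph{diastasis} at $x$ is the potential $D$ whose Taylor series at
$x$ has no purely holomorphic or antiholomorphic terms, and
\emph{Calabi's matrix} is the matrix of Taylor coefficients of $\ee^D-1$.
By \eqref{eq:gram}, this matrix has finite rank if a neighbourhood of $x$
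has a K\"ahler immersion into $\CP^N$ with $N<\infty$.

\subsection{The One-Variable Majorant}

For $\mu_1,\ldots,\mu_r\in\R$, define the polynomial
\begin{equation}\label{eq:Q}
 Q(x)=k\int_0^xy^{k-1}\prod_{a=1}^r(1+\mu_ay)\,\dd y
     =\sum_{j=0}^rb_jx^{k+j},\qquad b_0=1.
\end{equation}
For real power series, $A\ll B$ means that $B-A$ has nonnegative
coefficients.  Such inequalities can be multiplied when all the series
involved have nonnegative coefficients.

\begin{lemma}[Linearity of the Profile]
\label{lem:scalar}
Let $c>0$, let $h(s)=s+O(s^2)$ be a real-analytic germ, and put $q=sh'$
and $F=\ee^{ch}=\sum_{n\geq0}f_ns^n$.  Suppose that $Q(q(s))=s^k$ and that
\begin{equation}\label{eq:signs}
 f_n\geq0,\qquad(c+n\mu_a)f_n\geq0\qquad(n\geq0,\ 1\leq a\leq r).
\end{equation}
Then $h(s)=s$ and $\mu_1=\cdots=\mu_r=0$.
\end{lemma}

\begin{proof}
We first show that $F$ is entire.  If some $\mu_a<0$, then $F$ is a
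polynomial by \eqref{eq:signs}.  Otherwise every $b_j\geq0$.  Put
$m=k+r$, $G=F^m$ and $U=F'/c$, so that $F\gg1$, $U\gg1$ and $q=sU/F$.
Multiplying $s^k=Q(q)$ by $G/s^k$ gives
\begin{equation}\label{eq:drop}
 G=\sum_{j=0}^rb_js^jU^{k+j}F^{r-j}\gg U^kF^r.
\end{equation}
Since $f_n\leq nf_n$ for $n\geq1$, we have $F\ll1+sF'\ll(1+cs)U$.
Therefore
\begin{equation}\label{eq:linear}
 G'=mc\,F^{k-1}UF^r\ll mc(1+cs)^{k-1}U^kF^r\ll mc(1+cs)^{k-1}G.
\end{equation}
This bounds each nonconstant coefficient of $G$ by a nonnegative
combination of the earlier ones.  The entire function
$Y=\exp\bigl(\frac mk((1+cs)^k-1)\bigr)$ satisfies
$Y'=mc(1+cs)^{k-1}Y$ and $Y(0)=1=G(0)$, so induction on the degree gives
$G\ll Y$.  Thus $0\ll F\ll G\ll Y$, and $F$ is entire.

It follows that $q=sF'/(cF)$ is meromorphic on $\C$, and $Q(q)=s^k$
throughout.  Since $\deg Q\geq k$, there is a constant $C$ with
$|x|^k\leq C(1+|Q(x)|)$ for all $x\in\C$.  Hence
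\begin{equation*}
 |q(s)|^k\leq C(1+|s|^k).
\end{equation*}
So $q$ has no poles, and it is affine by Liouville's theorem.  As
$q=s+O(s^2)$, we get $q=s$ and $h=s$.  Then $Q(s)=s^k$, and
\eqref{eq:Q} shows that every $\mu_a$ is zero.
\end{proof}

\section{Rigidity of Radial Bundle Metrics}
\label{sec:rigidity}

Both hypotheses of Lemma~\ref{lem:scalar} come from one Hessian.  Its
determinant gives the equation, and its horizontal entries give the
inequalities.  Throughout this section $\widetilde\omega$ is as in
Theorem~\ref{thm:main}, $q=sh'$ and $F=\ee^{ch}=\sum_nf_ns^n$.

\subsection{The Profile Along a Disc}

Fix $p\in X$, and let $k\mu_1,\ldots,k\mu_r$ be the eigenvalues of
$\omega^{-1}\rho$ at $p$.  Choose coordinates $z$ centred at $p$ in which
$\omega(p)$ is the identity matrix and $\rho(p)$ is diagonal.  Subtract
an affine function from $\phi$, and multiply the frame of $L$ by the
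exponential of a holomorphic affine function, so that $\phi$ and
$\log\ell$ vanish at $p$ together with their first derivatives.  The form
$\dd z_1\wedge\cdots\wedge\dd z_r$ has squared norm
$\det(\phi_{a\bar b})^{-1}$, so $i\partial\bar\partial\log\ell=\rho/k$.
Thus
\begin{equation*}
 \phi_{a\bar b}(p)=\delta_{ab},\qquad
 \ell_{a\bar b}(p)=\mu_a\delta_{ab}.
\end{equation*}
Let $\Delta$ be a small disc $\{z=0,\ \xi=(t,0,\ldots,0)\}$, on which
$s=|t|^2$.  Every term containing a first derivative of $\phi$ or $\ell$
vanishes on $\Delta$.  Along $\Delta$ we therefore have $\Phi=h(s)$ and
$\partial_{z_a}\Phi=0$, and the complex Hessian in the coordinates
$(z,\xi)$ is
\begin{equation}\label{eq:hessian}
 \operatorname{Hess}\Phi
 =\operatorname{diag}\bigl(1+\mu_1q,\ldots,1+\mu_rq,\;q',\;
   \underbrace{h',\ldots,h'}_{k-1}\bigr).
\end{equation}

\begin{lemma}[The Profile Equation]
\label{lem:profile}
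With $Q$ as in \eqref{eq:Q}, one has $Q(q(s))=s^k$ near $s=0$.
\end{lemma}

\begin{proof}
As $\widetilde\omega$ is Ricci-flat, $\log\det\operatorname{Hess}\Phi$ is
harmonic on $\Delta$.  By \eqref{eq:hessian} it depends only on $|t|$ and
vanishes at $t=0$, so it is zero by the mean value property.  Thus
\begin{equation*}
 (q/s)^{k-1}q'\prod_{a=1}^r(1+\mu_aq)=1.
\end{equation*}
Multiply by $ks^{k-1}$ and integrate from $0$.
\end{proof}

\subsection{Positivity Along the Disc}

\begin{lemma}[Two Squared Norms]
\label{lem:signs}
If $c\widetilde\omega$ is projectively induced near $(p,0)$, then
\eqref{eq:signs} holds.
\end{lemma}

\begin{proof}
Write $\ee^{c\Phi}=\|Z\|^2$ by Lemma~\ref{lem:calabi}(a).  On $\Delta$ we
have $\|Z\|^2=F(s)=\sum_nf_n|t|^{2n}$.  Using
$\partial_{z_a}\Phi=0$, \eqref{eq:hessian} and $cqF=sF'$, we also have
\begin{equation*}
 \|\partial_{z_a}Z\|^2
 =\partial_{z_a}\partial_{\bar z_a}\ee^{c\Phi}
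 =c(1+\mu_aq)F
 =\sum_{n\geq0}(c+n\mu_a)f_n|t|^{2n}.
\end{equation*}
Comparing coefficients of $t^n\bar t^{\,n}$ shows that $f_n$ and
$(c+n\mu_a)f_n$ are the squared norms of the coefficients of $t^n$ in
$Z|_\Delta$ and $(\partial_{z_a}Z)|_\Delta$, respectively.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The germ $q$ is nonconstant and does not depend on $p$.  By
Lemma~\ref{lem:profile}, the polynomials $Q$ attached to any two points
agree at infinitely many values, and so coincide.  Since $Q$ determines
$\prod_a(1+\mu_ay)$, the eigenvalues are constant.

(ii) By Lemma~\ref{lem:calabi}(b), $c\widetilde\omega$ is projectively
induced near $(p,0)$ for every $p$.  Lemmas~\ref{lem:profile},
\ref{lem:signs} and~\ref{lem:scalar} give $\rho(p)=0$.

Now $\rho=0$ alone implies \eqref{eq:product}.  Indeed,
Lemma~\ref{lem:profile} then reads $q^k=s^k$, so $q=s$ and $h=s$.  Hence
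$\widetilde\omega=\omega+i\partial\bar\partial s$ near the zero section,
and on all of $W$ by analyticity.  As $\log\ell$ is pluriharmonic, $L$ has
local holomorphic frames with $\ell=1$.  These are its unitary parallel
frames, and in them $s=|\xi|^2$.

(iii) We may use \eqref{eq:product}.  If $c\widetilde\omega$ is locally
projectively induced, so is its restriction $c\omega$ to the zero section.
Conversely, if $\ee^{c\phi}=\sum_j|Z_j|^2$ locally on $X$, then
\begin{equation*}
 \ee^{c\phi+c|\xi|^2}
 =\sum_{j,\alpha}\frac{c^{|\alpha|}}{\alpha!}\,|Z_j\xi^\alpha|^2,
\end{equation*}
and Lemma~\ref{lem:calabi}(a) applies.  Finally, the diastasis of
$c\widetilde\omega$ at $(p,\eta)$ is $cD+c|\xi-\eta|^2$, where $D$ is the
diastasis of $\omega$ at $p$.  The monomials $(\xi_1-\eta_1)^n$, $n\geq1$,
index the submatrix $\operatorname{diag}(c^n/n!)$ of Calabi's matrix.
The rank is therefore infinite, which rules out $N<\infty$.
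\end{proof}

\section{Application to Hermitian Vector Bundles}
\label{sec:bundles}

The special form of $E$ entered Lemmas~\ref{lem:profile}
and~\ref{lem:signs} only through the derivatives of $s$ of order at most
two along $\Delta$.  These have the same form for every bundle.

\begin{proposition}[Rigidity for Arbitrary Bundles]
\label{prop:bundle}
Let $E\to X$ be a holomorphic vector bundle of rank $k\geq1$ with a
real-analytic Hermitian metric, and let $s$ be its squared norm.  Let
$\widetilde\omega$ be a Ricci-flat K\"ahler metric on a connected
neighbourhood of the zero section, with potential $\phi+h(s)$ near that
section, where $h(s)=s+O(s^2)$ is real analytic.  If a positive multiple
of $\widetilde\omega$ is projectively induced near some point, then
$h(s)=s$, the Hermitian bundle $E$ is flat, and $\rho=0$.
\end{proposition}

\begin{proof}
Fix $p\in X$ and a unit vector $e\in E_p$.  Choose a holomorphic frame
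whose first vector equals $e$ at $p$ and whose Gram matrix $H$ satisfies
$H(p)=I$ and $\dd H(p)=0$.  Put $\ell=H_{1\bar1}$.  Normalize $\phi$ as
before, and choose coordinates with $\phi_{a\bar b}(p)=\delta_{ab}$ and
$\ell_{a\bar b}(p)=\mu_a\delta_{ab}$; this now defines the $\mu_a$.  In
\begin{equation*}
 s-\ell|\xi|^2=\sum_{(i,j)\neq(1,1)}
 (H_{i\bar j}-\ell\delta_{ij})\,\xi_i\bar\xi_j
\end{equation*}
each coefficient is $O(|z|^2)$ and each monomial vanishes on $\Delta$.
So $s$ and $\ell|\xi|^2$ have the same derivatives of order at most two
along $\Delta$, and the proofs of Lemmas~\ref{lem:profile}
and~\ref{lem:signs} apply unchanged.  With Lemmas~\ref{lem:calabi}(b)
and~\ref{lem:scalar}, they give $h=s$ and $\ell_{a\bar b}(p)=0$.

The Chern curvature $R$ of $E$ thus satisfies
$\langle R_{a\bar b}e,e\rangle=-\ell_{a\bar b}(p)=0$ for all $p$ and $e$,
so $R=0$ by polarization.  In a parallel unitary frame
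$\widetilde\omega$ is the product \eqref{eq:product}, and its
Ricci-flatness gives $\rho=0$.
\end{proof}

For example, Calabi's hyperk\"ahler metric on $T^*\CP^n$ has a potential
$\phi+h(s)$ over a Fubini--Study base \cite[Th\'eor\`eme~5.3]{Cal79}.
Subtracting a constant and rescaling the fibre metric normalizes $h$.
Since $\rho\neq0$, no positive multiple of this metric is projectively
induced near any point.

\section{Further Directions}
\label{sec:directions}

Both halves of the proof of Lemma~\ref{lem:scalar} rely on a polynomial
relation between $q$ and $s$.  On the Taub--NUT axis the relation is
transcendental, so our lemma does not replace Huang's obstruction there.
Nor does it treat the base-dependent profiles proposed in
\cite[Section~6]{Huang}, for which the Ricci-flat equation no longer
reduces to an ODE on one disc.  It would be interesting to know whether
an analogue of \eqref{eq:drop} holds in that setting.

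\end{document}
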